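# A barrier proof of the Li–Yau and Harnack inequalities for reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kräss and Zacher proved local and global Li–Yau and Harnack inequalities for linear reaction–diffusion systems under a hybrid curvature-dimension condition. We give a short, self-contained proof of these results, with explicit constants. The curvature condition is a Riccati inequality for the linearised equation, and one explicit supersolution replaces the cut-off argument. We also give a second proof of the global estimate, which identifies its best constant and extends it to every irreducible finite system.

## 1. Statements and previous work

Let $Y$ be a finite set and $k:Y\times Y\to[0,\infty)$. No symmetry is assumed. For a function $f(x,y)$, with $x\in\mathbb R^n$ and $y\in Y$, put
$$
\delta_z f=f(x,z)-f(x,y),\qquad Lf=\sum_z k(y,z)\,\delta_zf,\qquad \mathcal L=\Delta+L .
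$$
The system under study is $u_t=\mathcal Lu$. With $\Upsilon(r)=e^r-1-r\ge0$, define
$$
\Psi(f)=\sum_z k(y,z)\Upsilon(\delta_zf),\qquad E(f)=|\nabla f|^2+\Psi(f).
$$
The derivative of $E$ at $f$ in the direction $g$ is
$$
E'(f)g=2\nabla f\cdot\nabla g+\sum_z k(y,z)\,(e^{\delta_zf}-1)\,\delta_zg .
$$
The condition $CD_{hyb}(\kappa,d)$ of [KZ, Definitions 2.5 and 2.6] says that, for all smooth $f$,
$$
E_2(f):=\tfrac12\big(\mathcal LE(f)-E'(f)\mathcal Lf\big)\ \ge\ \kappa E(f)+\tfrac1d(\mathcal Lf)^2. \tag{1}
$$
This inequality is local in $x$, so it also applies to functions defined on $\Omega\times Y$ with $\Omega\subset\mathbb R^n$ open.

**Theorem 1 (Li–Yau inequality).** *Assume $CD_{hyb}(0,d)$ with $1\le d<\infty$. Let $u=e^v$ be a positive smooth solution of $u_t=\mathcal Lu$ on $(0,\infty)\times\Omega\times Y$. If $B_R(x_0)\subset\Omega$ and $0<\theta<1$, then at every point $(t,x_0,y)$,*
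$$
(1-\theta)E(v)-v_t\le\frac d{2(1-\theta)}\left[\frac1t+\frac4{R^2}\Big(n+6+\frac d{\theta(1-\theta)}\Big)\right]. \tag{2}
$$
*If $\Omega=\mathbb R^n$, then*
$$
-\mathcal Lv=E(v)-v_t\le\frac d{2t}. \tag{3}
$$

For $\Omega=B_{3\rho}$, $x_0\in B_\rho$ and $R=2\rho$, estimate (2) gives the local theorem [KZ, Theorem 3.3],
$$
(1-\theta)E(v)-v_t\le\frac d{2(1-\theta)t}+\frac C{2(1-\theta)\rho^2}\Big(1+\frac1{\theta(1-\theta)}\Big), \tag{4}
$$
with $C=d\max\{n+6,d\}$. Estimate (3) is [KZ, Corollary 3.5].

**Theorem 2 (Harnack inequality).** *Here $Y$ may also be countable, provided each $k(y,\cdot)$ has finite support. Let $\Omega$ be convex, $\alpha>0$, and $\mu$ continuous on $(0,\infty)$. Suppose that $v$ is $C^1$ and*
$$
\alpha E(v)-v_t\le\mu(t)\quad\text{on }(0,\infty)\times\Omega\times Y.
$$
*Let $y_1=z_0,z_1,\dots,z_\ell=y_2$, where $\ell\ge0$ and $k(z_i,z_{i-1})\ge k_{\min}>0$. Then for $0<t_1<t_2$ and $x_1,x_2\in\Omega$,*
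$$
v(t_1,x_1,y_1)-v(t_2,x_2,y_2)\le\int_{t_1}^{t_2}\mu\,dt+\frac{|x_2-x_1|^2}{4\alpha(t_2-t_1)}+\frac{2\ell^2}{\alpha k_{\min}(t_2-t_1)}. \tag{5}
$$

Taking $\alpha=1-\theta$ and $\mu$ from (4) gives [KZ, Theorem 4.1]. Taking $\alpha=1$ and $\mu$ from (3) gives [KZ, Corollary 4.3]:
$$
u(t_1,x_1,y_1)\le u(t_2,x_2,y_2)\Big(\frac{t_2}{t_1}\Big)^{d/2}\exp\Big(\frac{|x_2-x_1|^2}{4(t_2-t_1)}+\frac{2\operatorname{dist}(y_1,y_2)^2}{k_{\min}(t_2-t_1)}\Big).
$$
The wording of that corollary allows infinite $Y$. However, its proof uses the Li–Yau theorem for finite $Y$, and [KZ, Section 5] lists the infinite case of that theorem as open. Here, as there, the Harnack inequality on infinite graphs is conditional on the differential inequality.

### Previous work

The scalar estimate is due to Li and Yau [LY]. Logarithmic versions on graphs are due to Münch [M] and to Dier, Kassmann and Zacher [DKZ]. Földes and Poláčik [FP] proved a Harnack inequality for cooperative systems with a non-explicit constant. The hybrid calculus originates in Weber and Zacher [WZ1].

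To my knowledge, the only previous proof of (3) and (4) is that of [KZ]. It derives a five-term evolution inequality for $t\big((1-\theta)E(v)-v_t\big)$, multiplies by a cut-off function, and absorbs the resulting errors at a maximum point. The Harnack inequality is then obtained by optimising the time of each jump, using an argument imported from [DKZ].

### What is new

We keep the Li–Yau quantity and the maximum principle, and replace each of those three steps.

1. We use the linearisation of the equation for $\log u$, including its jump part. It annihilates $v_t$, and its value on $\mathcal Lv$ is the expression that defines the curvature condition. No discrete terms have to be expanded or estimated.
2. We compare with one explicit supersolution. There is no cut-off function and no time weight.
3. A change of unknown makes every component monotone in time. The discrete Harnack step then becomes an elementary differential inequality, and no jump time has to be chosen.

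The underlying devices are classical. Comparison with $1/t$ goes back to Aronson and Bénilan [AB]. Zacher [Z, Section 1] sketches it for the scalar heat equation as a formal argument, to be justified by cut-offs. Our spatial barrier is of Keller–Osserman type [K, O].

Sections 2 and 3 contain the complete proofs and use no cited result. Section 4 proves the tensorisation principle of [KZ], for completeness. Section 5 is a complement and is not needed for Theorems 1 and 2.

## 2. Proof of Theorem 1

**Step 1: a Riccati inequality.** Write $E=E(v)$. Since $\Delta u/u=\Delta v+|\nabla v|^2$ and $Lu/u=Lv+\Psi(v)$, we have
$$
v_t=\mathcal Lv+E. \tag{6}
$$
The linearisation of this equation at $v$ is the operator
$$
\Box f:=f_t-\mathcal Lf-E'(v)f
=f_t-\Delta f-2\nabla v\cdot\nabla f-\sum_zk(y,z)e^{\delta_zv}\,\delta_zf .
$$
Applying $\partial_t$ and $\mathcal L$ to (6) gives, respectively,
$$
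\Box v_t=0,\qquad \Box\mathcal Lv=\mathcal LE-E'(v)\mathcal Lv\ge\tfrac2d(\mathcal Lv)^2, \tag{7}
$$
where the inequality is the hypothesis (1). Put $a=2(1-\theta)/d$, $\varepsilon=a\theta$, and
$$
W:=a\big((1-\theta)E-v_t\big)=-a\big((1-\theta)\mathcal Lv+\theta v_t\big).
$$
By (7), $\Box W\le-(a\mathcal Lv)^2$. By (6), $-a\mathcal Lv=W+\varepsilon E$. Hence
$$
\Box W\le-(W+\varepsilon E)^2. \tag{8}
$$

**Step 2: a supersolution.** Take $x_0=0$ and set
$$
b=\frac1t+\phi(x),\qquad \phi=\frac{KR^2}{(R^2-|x|^2)^2},\qquad K=4n+24+\frac8\varepsilon .
$$
With $h=R^2-|x|^2$, we have on $B_R$
$$
\Delta\phi=\frac{KR^2(4nh+24|x|^2)}{h^4}\le\frac{4n+24}K\phi^2,\qquad
|\nabla\phi|^2=\frac{16K^2R^4|x|^2}{h^6}\le\frac{16}K\phi^3 .
$$
The function $b$ does not depend on $y$, so the jump term in $\Box b$ vanishes. Since $2\nabla v\cdot\nabla\phi\le2\varepsilon\phi|\nabla v|^2+|\nabla\phi|^2/(2\varepsilon\phi)$ and $|\nabla v|^2\le E$, the choice of $K$ gives
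$$
-\Box b=\frac1{t^2}+\Delta\phi+2\nabla v\cdot\nabla\phi
\le\frac1{t^2}+\phi^2+2\varepsilon\phi E<(b+\varepsilon E)^2. \tag{9}
$$

**Step 3: comparison.** We may assume that $v$ is smooth on $[0,\infty)\times\overline B_R\times Y$. Otherwise, shift time slightly, shrink $R$ slightly, and pass to the limit in (2).

Then $W$ is bounded on bounded time intervals, while $b\to\infty$ as $t\to0$ or $|x|\to R$. So if $W<b$ fails somewhere, there is a first time $t>0$ at which $W=b$ at some point of $B_R\times Y$. At that point $f=W-b$ satisfies
$$
f_t\ge0,\qquad\nabla f=0,\qquad\Delta f\le0,\qquad\delta_zf\le0\ \text{ for all }z.
$$
Thus $\Box f\ge0$ there. But (8) and (9) give $\Box f<0$ wherever $W=b$, a contradiction.

Therefore $W(t,0,y)\le1/t+K/R^2$, and dividing by $a$ gives (2). Letting $R\to\infty$ and then $\theta\to0$ gives (3). ∎

## 3. Proof of Theorem 2

Let $\xi=(x_2-x_1)/(t_2-t_1)$. For $t\in[t_1,t_2]$ define
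$$
w(t,y)=v\big(t,x_1+(t-t_1)\xi,y\big)+\int_{t_1}^t\Big(\mu(s)+\frac{|\xi|^2}{4\alpha}\Big)ds .
$$
The hypothesis gives
$$
w_t\ge\alpha\Big|\nabla v+\frac\xi{2\alpha}\Big|^2+\alpha\Psi(w)\ge\alpha\Psi(w)\ge0. \tag{10}
$$
So every component of $w$ is nondecreasing. This proves (5) when $\ell=0$.

Put $c=\alpha k_{\min}$. We claim that if $k(z,y)\ge k_{\min}$ and $t_1\le s<s'\le t_2$, then
$$
w(s,y)-w(s',z)\le\frac2{c(s'-s)}. \tag{11}
$$
The function $g(t)=w(s,y)-w(t,z)$ is nonincreasing, and we may assume $g(s')>0$. On $[s,s']$ we then have $w(t,y)-w(t,z)\ge g(t)>0$. Since $\Upsilon(r)\ge r^2/2$ for $r\ge0$, inequality (10) at the vertex $z$ gives $-g'\ge cg^2/2$. Thus $(1/g)'\ge c/2$, so $1/g(s')\ge c(s'-s)/2$. This is (11).

Divide $[t_1,t_2]$ into $\ell$ equal intervals and add (11) along the path. The result is
$$
w(t_1,y_1)-w(t_2,y_2)\le\frac{2\ell^2}{c(t_2-t_1)},
$$
which is (5). ∎

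## 4. Tensorisation

In examples, (1) is checked by the following result, [KZ, Theorem 2.8]. Its key inequality is [WZ1, Lemma 7.2], and we claim no novelty for it.

In this section $\Delta$ may be replaced by any Markov diffusion operator $L_c$ in the variable $x$, and $|\nabla f|^2$ by its carré du champ $\Gamma(f)\ge0$. Thus $L_c\psi(f)=\psi'(f)L_cf+\psi''(f)\Gamma(f)$. Replacing $(\mathcal L,E)$ in (1) by $(L_c,\Gamma)$ defines $\Gamma_2$ and the condition $CD$. Replacing it by $(L,\Psi)$ defines $\Psi_2$ and the condition $CD_\Upsilon$.

**Proposition 3.** *If $L_c$ satisfies $CD(\kappa_1,d_1)$ and $L$ satisfies $CD_\Upsilon(\kappa_2,d_2)$, then $L_c+L$ satisfies $CD_{hyb}(\min\{\kappa_1,\kappa_2\},d_1+d_2)$.*

*Proof.* Apart from $2\Gamma_2(f)+2\Psi_2(f)$, the expression $2E_2(f)$ contains two mixed terms. By bilinearity of $\Gamma$ and the chain rule, they are
$$
L\Gamma(f)-2\Gamma(f,Lf)=\sum_zk(y,z)\Gamma(\delta_zf),\qquad
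L_c\Psi(f)-\Psi'(f)L_cf=\sum_zk(y,z)e^{\delta_zf}\Gamma(\delta_zf).
$$
Both are nonnegative, so $E_2\ge\Gamma_2+\Psi_2$. Now add the two hypotheses and use $p^2/d_1+q^2/d_2\ge(p+q)^2/(d_1+d_2)$. ∎

## 5. Complement: the global estimate splits

For global solutions the two variables can be treated separately, in the spirit of the heat-kernel method of [WZ2]. Let $Y$ be finite, and let
$$
m=\sup\big\{-2\sigma\,(L\log e^{\sigma L}f)(y):\ \sigma>0,\ y\in Y,\ f:Y\to(0,\infty)\big\}
$$
be the best Li–Yau constant of the chain alone.

**Proposition 4.** *Every positive smooth solution of $u_t=\mathcal Lu$ on $(0,\infty)\times\mathbb R^n\times Y$ satisfies*
$$
-\Delta\log u\le\frac n{2t},\qquad-L\log u\le\frac m{2t}. \tag{12}
$$
*Moreover:*

(a) *the best constant $d$ in (3) is $n+m$;*

(b) *$CD_{hyb}(0,d)$ implies $m\le d-n$;*

(c) *$m<\infty$ whenever $k$ is irreducible.*

*Proof.* We use Widder's theorem ([W]; see [A] for $\mathbb R^n$). It states that a nonnegative solution $w$ of the scalar heat equation on $(0,T)\times\mathbb R^n$ satisfies $w(t)=P_{t-s}w(s)$ for $0<s<t<T$, where $P_\sigma$ is convolution with the Gaussian heat kernel.

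Each component of $w(t)=e^{(T-t)L}u(t)$ is such a solution. Apply the theorem and multiply by the matrix $e^{-(T-t)L}$. With $\sigma=t-s$, this gives
$$
u(t)=P_\sigma\big(e^{\sigma L}u(s)\big)=e^{\sigma L}\big(P_\sigma u(s)\big).
$$
The integrals converge because the components of $u(s)$ are linear combinations of those of $w(s)$.

By the first formula, $e^{|x|^2/(4\sigma)}u(t,x,y)$ is a positive mixture of exponentials of linear functions of $x$. It is therefore log-convex, so $-\Delta\log u\le n/(2\sigma)$. By the second formula, $-L\log u\le m/(2\sigma)$. Letting $s\to0$ proves (12).

(a) Add the two inequalities in (12). The products of the Gaussian heat kernel with $e^{tL}f$ show that $n+m$ cannot be lowered.

(b) Testing (1) on $\lambda|x|^2/(2n)+g(y)$ gives
$$
\lambda^2/n+\Psi_2(g)\ge(\lambda+Lg)^2/d .
$$
Taking $g=0$ shows that $d\ge n$. For any $d'>d$, the choice $\lambda=nLg(y)/(d'-n)$ gives $\Psi_2(g)\ge(Lg)^2/(d'-n)$ at $y$.

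The rest is the finite-graph estimate of [M]. Let $F=-L\log e^{\sigma L}f$. At a positive maximum of $\sigma F$ on $[0,T]\times Y$, the computation (7) without the variable $x$ gives
$$
0\le F+\sigma F_\sigma\le F-\frac{2\sigma F^2}{d'-n}.
$$
Hence $2\sigma F\le d'-n$. Let $d'\downarrow d$.

(c) Let $q_\sigma(y,z)>0$ be the entries of $e^{\sigma L}$, and put $r(\sigma)=\max_{y,y',z}q_\sigma(y,z)/q_\sigma(y',z)$. For every $f>0$,
$$
-(L\log e^{\sigma L}f)(y)\le\log r(\sigma)\sum_zk(y,z).
$$
By irreducibility, $c_0\sigma^{|Y|}\le q_\sigma\le1$ for $\sigma\le1$ and some $c_0>0$. As $\sigma\to\infty$, each row of $q_\sigma$ converges exponentially fast to the strictly positive stationary distribution, by the Perron–Frobenius theorem. So $\sigma\log r(\sigma)$ is bounded. ∎

Estimate (12) and part (b) give a second proof of (3). By part (c) and Theorem 2, the global Li–Yau and Harnack inequalities hold, with $d=n+m$, for every irreducible finite system. This includes the star with three leaves. That graph fails even $CD_\Upsilon(0,\infty)$ (see [Z, Section 3]), so it is not covered by [KZ].
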